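\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{xcolor,framed}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.92,0.92,0.92}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm i}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
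\newcommand{\ext}{\bigwedge\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\init}{in}

\begin{document}
\title[The refined Dubrovin conjecture for Grassmannians]{A short proof of the refined Dubrovin conjecture for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of G.~Cotti, B.~Dubrovin and D.~Guzzetti that the refined Dubrovin conjecture holds for every complex Grassmannian $\GG(r,k)$. We show by linear algebra that, for any Fano variety, it is enough to find a full exceptional collection whose flat sections have the expected leading terms, up to constants, along a single ray. Sorting the collection by rate of growth, through mutations, then produces the Stokes basis. For the twisted Kapranov collection the hypothesis follows from one upper bound for one Mellin--Barnes integral. We also recover the explicit collections for Projective Spaces, the quasi-periodicity of the Stokes matrices, and the list of Grassmannians for which the Kapranov collection occurs on the small quantum locus.
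\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At the 1998 ICM, B.~Dubrovin \cite{Dub98} proposed a relation between the quantum cohomology $QH^\bullet(X)$ of a Fano variety $X$ and its derived category $\mathcal D^b(X)$. Each semisimple point of $QH^\bullet(X)$ carries a linear differential system, with a regular singularity at $z=0$ and an irregular one at $z=\infty$. After an oriented line $\ell$ of slope $\phi$ has been chosen, the system has a \emph{Stokes matrix} $S$ and a \emph{central connection matrix} $C$ (see Section \ref{sec:qh}). The conjecture asks that both be computed by an exceptional collection.

\subsection{The refined conjecture and known results}
Let $d=\dim_\CC X$, and let $\bar d\in\{0,1\}$ be its parity. Put $\widehat\Gamma^\pm_X=\prod_j\Gamma(1\pm\delta_j)$, where the $\delta_j$ are the Chern roots of $TX$, and $\Ch=\sum_j(2\pi\ii)^j\operatorname{ch}_j$. For $E\in K_0(X)$ define
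\[
D(E):=\frac{\ii^{\bar d}}{(2\pi)^{d/2}}\,\widehat\Gamma^-_X\cup e^{-\pi\ii c_1(X)}\cup\Ch(E).
\]

\begin{shaded}
\begin{conj}[{\cite[Conjecture 1.1]{CDG18}}]\label{conj}
Let $X$ be a smooth Fano variety of Hodge--Tate type.
\begin{enumerate}
\item Semisimplicity of $QH^\bullet(X)$ is equivalent to the existence of a full exceptional collection in $\mathcal D^b(X)$.
\item In the semisimple case, to each oriented line $\ell$ and each $\ell$-chamber there corresponds a helix with a marked foundation, that is, a full exceptional collection $(E_1,\dots,E_n)$.
\item In that chamber, and in the lexicographical order, $(S^{-1})_{ij}=\chi(E_i,E_j)$ and the columns of $C$ are $D(E_1),\dots,D(E_n)$.
\end{enumerate}
\end{conj}
\end{shaded}

For Projective Spaces and Grassmannians the main contributions are the following.
\begin{enumerate}
\item The statement on $S$ was proved by D.~Guzzetti \cite{Guz99} for Projective Spaces, and extended to Grassmannians by K.~Ueda \cite{Ued05}.
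\item S.~Galkin, V.~Golyshev and H.~Iritani \cite{GGI16} proved their $\Gamma$-conjecture II in both cases. By \cite{CDG18} it is equivalent to the statement on $C$. They mutate Laplace integrals by bending the paths of integration. For Grassmannians they also extend the quantum Satake correspondence to big quantum cohomology, and deform the system isomonodromically.
\item G.~Cotti, B.~Dubrovin and D.~Guzzetti \cite{CDG18} proved the results stated below. They compute $C$ from the explicit Stokes basis of \cite{Guz99}, find a braid that reduces it to Beilinson form, and lift braids to exterior powers.
\item G.~Cotti and A.~Varchenko \cite{CV19,CV24} obtained equivariant versions.
\end{enumerate}

\subsection{Results for complex Projective Spaces}
Let $\PP=\PP^{k-1}_\CC$, $k\ge2$, with hyperplane class $\sigma$ and tangent sheaf $\cT$. We write $\ext^a\cT(j)$ for $(\ext^a\cT)\otimes\cO(j)$.

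\begin{shaded}
\begin{theorem}[cf.\ Theorem \ref{thm:P}]\label{intro:P}
Conjecture \ref{conj} holds for $\PP$. At the point $0$, and for $0<\phi<\pi/k$, the collection is, up to shifts,
\begin{align*}
&\Big(\cO(\tfrac k2),\ \cT(\tfrac k2-1),\ \cO(\tfrac k2+1),\ \ext^3\cT(\tfrac k2-2),\ \dots,\ \cO(k-1),\ \ext^{k-1}\cT\Big)&&(k\text{ even}),\\
&\Big(\cO(\tfrac{k-1}2),\ \cO(\tfrac{k+1}2),\ \ext^2\cT(\tfrac{k-3}2),\ \cO(\tfrac{k+3}2),\ \dots,\ \cO(k-1),\ \ext^{k-1}\cT\Big)&&(k\text{ odd}).
\end{align*}
On the whole small quantum locus, $|S_{a,a+1}|=\binom ka$ for every admissible line.
\end{theorem}
\end{shaded}

\subsection{Results for complex Grassmannians}
Let $\GG=\GG(r,k)$, $0<r<k$, with tautological bundle $\cS$, and put $\sigma_1=c_1(\cS^\vee)$. The following is the main theorem of \cite{CDG18} (Theorem 1.8 there).

\begin{shaded}
\begin{theorem}[cf.\ Theorems \ref{thm:G}, \ref{thm:wedge} and \ref{thm:period}]\label{intro:G}
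Conjecture \ref{conj} holds for $\GG$. The collections are obtained by mutations and shifts from the twisted Kapranov collection
\[
(\mathbb S^\lambda\cS^\vee\otimes\mathscr L)_\lambda,\qquad \mathscr L=\det\big(\ext^2\cS^\vee\big).
\]
Let $\phi$ be admissible at $p=t\sigma_1$, and put $\hat p=(t+(r-1)\pi\ii)\sigma$. For suitable signs of the normalized idempotents,
\begin{equation}\label{eq:SC}
S_\GG(p,\phi)=\ext^rS_\PP(\hat p,\phi),\qquad
C_\GG(p,\phi)=\ii^{-\binom r2}\,e^{\pi\ii(r-1)\sigma_1}\cup\ext^rC_\PP(\hat p,\phi).
\end{equation}
Moreover:
\begin{enumerate}
\item $S_\GG(t\sigma_1,\phi)$ is a function of $\im t+k\phi$;
\item $S_\GG(p,\phi)$ and $S_\GG(p,\phi+2\pi/k)$ are conjugate by a diagonal matrix of signs;
\item the numbers $|S_\GG(p,\phi)_{j,j+1}|$ lie in $\{0,\binom k1,\dots,\binom k{k-1}\}$ and do not depend on $(p,\phi)$. In particular, they are the same at $\phi$ and at $\phi+\pi/k$.
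\end{enumerate}
\end{theorem}
\end{shaded}

The formula for $C_\GG$ is written as it is applied to $\GG(2,4)$ in \cite[Section 7]{CDG18}: the exponent of $\ii$ is $-\binom r2$, and the exponential acts on each column. In (3) the minors are listed in the usual fixed order; see Remark \ref{rem:order}.

\begin{shaded}
\begin{cor}[cf.\ Corollary \ref{cor:kap}]
A twist of the Kapranov collection gives the monodromy data at a point of the small quantum locus exactly when $(r,k)$ is $(1,2)$, $(1,3)$ or $(2,3)$.
\end{cor}
\end{shaded}

\subsection{The method, and its relationship with earlier work}
Each object $E$ determines a solution $y_E$ of the differential system. Suppose that the solutions given by a full exceptional collection have the expected leading terms along \emph{one} ray. Two neighbours in the wrong order of growth can be exchanged by a mutation that subtracts a multiple of the smaller solution from the larger one. This leaves the leading terms unchanged. Once the collection is sorted, it differs from the Stokes basis by a triangular matrix. Both bases have unitriangular Gram matrices, so this matrix is diagonal, with entries $\pm1$. This is Theorem \ref{thm:sort}.

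The hypothesis ignores constant factors, allows equal canonical coordinates, and passes at once to exterior powers. We therefore never compute a Stokes multiplier, a braid relation or the constant in an asymptotic formula. We also need neither Laplace transforms nor the Satake correspondence outside the small quantum locus. The quantum input consists of the general facts that define the monodromy data, and of the Siebert--Tian--Bertram description of the small quantum ring of $\GG$. No result of \cite{CDG18} is used.

Several ingredients are due to others, and are reproved here in the form we need. The Mellin--Barnes integral appears in \cite{Dub99,Guz99,GGI16}. The idea of reaching all line bundles from the recessive solution, and the exterior power formula for $\widehat\Gamma\cup\Ch$, come from \cite{GGI16}; the former is developed further in \cite{HKLSu26}. Lemma \ref{lem:satake} is the small quantum Satake correspondence \cite{BCK05,GM11}. That a growth filtration and a compatible pairing determine a semiorthogonal decomposition is a known principle; see \cite{SS20}, and \cite{HL23} for a categorical counterpart.

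What is new, to our knowledge, is the sorting criterion and the resulting proof. The closest criteria are those of X.~Hu and H.-Z.~Ke \cite{HK21} and of J.~Hu, H.-Z.~Ke, C.~Li and J.~Song \cite{HKLSo26}. They ask for Laplace representations along pairwise disjoint paths, and rest on the continuation of the Frobenius structure over the configuration space.

\subsection{Plan of the paper}
In Section \ref{sec:qh} we recall the monodromy data. In Section \ref{sec:crit} we prove the criterion. In Section \ref{sec:P} we apply it to Projective Spaces, and in Section \ref{sec:G} to Grassmannians. Sections \ref{sec:Pexplicit} and \ref{sec:period} contain the explicit statements, and are not needed for Conjecture \ref{conj} itself.

\section{Quantum Cohomology and Monodromy Data}\label{sec:qh}

\subsection{Notations and preliminaries}
Let $X$ be a Fano variety of Hodge--Tate type. In what follows
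\begin{itemize}
\item $H=H^\bullet(X,\CC)$ has dimension $n$ and Poincar\'e pairing $\eta$;
\item $\mu$ acts on $H^{2j}(X,\CC)$ as $j-d/2$, and $R=c_1(X)\cup(-)$;
\item $\circ$ is the quantum product at a point $p$, and $\cU$ is quantum multiplication by the Euler field. On the \emph{small quantum locus} $H^2(X,\CC)$ we have $\cU=c_1(X)\circ(-)$;
\item $a\doteq b$ means that $a$ is a nonzero constant multiple of $b$.
\end{itemize}
By $QH^\bullet(X)$ we mean any connected domain, spread over $H$ and containing $H^2(X,\CC)$, to which the genus zero potential continues analytically. We pass to its universal cover, so that solutions are single-valued in $p$. The potential converges near every semisimple point of the small quantum locus \cite[Theorem 6.6]{Cot21}, so such a domain exists for the varieties of Sections \ref{sec:P} and \ref{sec:G}.

We consider the compatible system
\begin{equation}\label{eq:sys}
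\partial_zy=\Big(\cU+\frac\mu z\Big)y,\qquad \partial_ay=z\,a\circ y\quad(a\in H),
\end{equation}
where $y$ has values in $H$ and $z$ lies on the universal cover of $\CC^*$. When $p$ is fixed, a \emph{solution} means a solution of the first equation. The \emph{ray $\theta$} is the ray $\arg z=\theta$.

\subsection{Topological solution and Euler pairing}
Gromov--Witten invariants with descendants define a fundamental solution $Z_{\rm top}=\Theta(p,z)z^\mu z^R$ of \eqref{eq:sys}, with $\Theta$ entire in $z$. We use two standard properties (see \cite{Dub99}, \cite[Section 2.3]{GGI16}, \cite{CDG20}):
\begin{enumerate}
\item[(Z1)] $\eta(\Theta(p,-z)a,\Theta(p,z)b)=\eta(a,b)$;
\item[(Z2)] if $p\in H^2(X,\CC)$, then $z^{-\mu}\Theta(p,z)z^\mu$ is holomorphic at $z=0$, with value $e^p\cup(-)$.
\end{enumerate}
By (Z2), a solution at $p\in H^2(X,\CC)$ is determined by its \emph{initial term}
\begin{equation}\label{eq:in}
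\init(y):=\lim_{z\to0}z^{-R}z^{-\mu}y(z),\qquad\text{since}\quad\init(Z_{\rm top}\,a)=e^p\cup a.
\end{equation}
The limit is taken along any ray. For $E\in K_0(X)$ we put $y_E:=Z_{\rm top}D(E)$.

The operator $\cU$ is $\eta$-symmetric and $\mu$ is $\eta$-antisymmetric. Hence, for any two solutions,
\[
\langle y,y'\rangle:=\eta\big(y(e^{-\pi\ii}z),y'(z)\big)
\]
is independent of $z$.

\begin{lemma}[cf.\ \cite{Iri09}]\label{lem:chi}
We have $\langle y_E,y_F\rangle=\chi(E,F)$.
\end{lemma}
\begin{proof}
Take $z=1$ and use (Z1). The operator $e^{-\pi\ii\mu}$ acts on $H^{2j}$ as $\ii^d(-1)^j$, so
\[
\langle y_E,y_F\rangle=\eta\big(e^{-\pi\ii\mu}e^{-\pi\ii R}D(E),D(F)\big)
=\frac1{(2\pi\ii)^d}\int_X\widehat\Gamma^+_X\widehat\Gamma^-_X\,e^{\pi\ii c_1(X)}\Ch(E^\vee)\Ch(F).
\]
Since $\Gamma(1+x)\Gamma(1-x)e^{\pi\ii x}=2\pi\ii x/(1-e^{-2\pi\ii x})$, this equals $\chi(E,F)$ by the Hirzebruch--Riemann--Roch Theorem.
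\end{proof}

\subsection{Stokes and central connection matrices}
At a semisimple point $p$, let $f_1,\dots,f_n$ be the idempotents, rescaled so as to be orthonormal. These \emph{normalized idempotents} are defined up to sign. Write $\cU f_i=u_if_i$; the canonical coordinates $u_i$ need not be distinct.

Given a slope $\phi\in\mathbb R$, we call $\re(e^{\ii\phi}u_i)$ the \emph{height} of $f_i$. The slope is \emph{admissible} at $p$ if distinct values of $u_i$ have distinct heights. This excludes a discrete set of slopes. A \emph{lexicographical order} is an order by non-decreasing height.

The monodromy data are defined by means of the following general result. To compare with \cite{GGI16}, replace $z$ by $-1/z$.

\begin{theorem}[{\cite[Proposition 2.5.1]{GGI16}; see also \cite{Dub99,CDG20}}]\label{thm:stokes}
Let $\phi$ be admissible at a semisimple point $p_0$. There are a neighbourhood $B$ of $p_0$, a number $\varepsilon>0$ and a basis $a_1,\dots,a_n$ of $H$ such that, for every $p\in B$, the solutions $y_i=Z_{\rm top}\,a_i$ satisfy
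\[
e^{-zu_i}y_i(z)\longrightarrow f_i\qquad\text{as }z\to\infty,\quad\phi-\pi-\varepsilon<\arg z<\phi+\varepsilon.
\]
At $p_0$, the basis $(y_i)$ is the only one that has this behaviour for some $\varepsilon>0$.
\end{theorem}

We call $(y_i)$ the \emph{right basis} at $(p_0,\phi)$. The \emph{left basis} $(y_i')$ is the right basis for $\phi+\pi$, with the same $f_i$. The matrix $C$ has columns $a_1,\dots,a_n$, and $S$ is defined by $y_j'=\sum_iy_iS_{ij}$. An \emph{$\ell$-chamber} is a connected component of the set of points where the $u_i$ are distinct and the slope of $\ell$ is admissible. By Theorem \ref{thm:stokes}, $S$ and $C$ are constant on it.

Let $y=\sum_lc_ly_l$. The matrix with columns $e^{-zu_l}y_l$ tends to the matrix with orthonormal columns $f_l$. Inverting it, we get
\begin{equation}\label{eq:coeff}
c_l\,e^{zu_l}=\eta(f_l,y(z))+o(\|y(z)\|)\qquad\text{as }z\to\infty,\quad\phi-\pi\le\arg z\le\phi.
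\end{equation}
The same holds for the left basis when $\phi\le\arg z\le\phi+\pi$.

\begin{lemma}[cf.\ \cite{Dub99,GGI16}]\label{lem:gram}
Let $G_{ij}=\langle y_i,y_j\rangle$. Then $G_{ii}=1$, and for $i\ne j$ we have $G_{ij}=0$ unless $f_i$ has smaller height than $f_j$. Moreover $S=G^{-1}$.
\end{lemma}
\begin{proof}
On the ray $\phi$ we have $G_{ij}=e^{z(u_j-u_i)}(\delta_{ij}+o(1))$, which gives the first assertions. The constant $\langle y_i,y_j'\rangle$ has the same expression on both rays $\phi$ and $\phi+\pi$. The exponential is bounded on at least one of them. Hence $\langle y_i,y'_j\rangle=\delta_{ij}$, that is, $GS=1$.
\end{proof}

By Lemmas \ref{lem:chi} and \ref{lem:gram}, point (3) of Conjecture \ref{conj} amounts to the equalities $y_i=y_{E_i}$.

\section{A Criterion for the Main Conjecture}\label{sec:crit}

\subsection{Exceptional collections and mutations}
A sequence $(E_1,\dots,E_n)$ in $\mathcal D^b(X)$ is an \emph{exceptional collection} if $\Hom^\bullet(E_i,E_i)=\CC$ and $\Hom^\bullet(E_j,E_i)=0$ for $j>i$. It is \emph{full} if it generates $\mathcal D^b(X)$. The \emph{right} and \emph{left mutations} replace two neighbours $(E,F)$ by $(F,\mathbb R_FE)$ and by $(\mathbb L_EF,E)$ respectively. The new objects are defined by the triangles
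\[
\mathbb R_FE\to E\to\Hom^\bullet(E,F)^*\otimes F,\qquad\Hom^\bullet(E,F)\otimes E\to F\to\mathbb L_EF.
\]
Thus
\begin{equation}\label{eq:mut}
[\mathbb R_FE]=[E]-\chi(E,F)[F],\qquad[\mathbb L_EF]=[F]-\chi(E,F)[E].
\end{equation}
Mutations preserve full exceptional collections \cite{Bon90}. So does the shift of a single object, which changes the sign of its class. The \emph{orbit} of a collection consists of all the collections obtained from it by these operations.

\subsection{Sorting along a ray}

\begin{defi}
Fix a semisimple point. A solution $y$ has \emph{type $f_i$} on a ray if $e^{-zu_i}y(z)$ tends to a nonzero multiple of $f_i$ as $z\to\infty$ along that ray. A full exceptional collection $(E_1,\dots,E_n)$ is \emph{adapted} to the ray if $y_{E_1},\dots,y_{E_n}$ have types $f_1,\dots,f_n$, in some order.
\end{defi}

\begin{shaded}
\begin{theorem}\label{thm:sort}
Let $\phi$ be admissible at a semisimple point, and let $\mathfrak E$ be a full exceptional collection adapted to the ray $\phi$. As long as there are neighbours $(E,F)$ such that the type of $y_E$ has greater height than the type of $y_F$, apply a right mutation to one such pair. The process terminates, and the resulting collection $(E_1,\dots,E_n)$ satisfies
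\[
y_{E_i}=\pm y_i,\qquad i=1,\dots,n,
\]
where $(y_i)$ is the right basis for $\phi$ in a lexicographical order.

If $\mathfrak E$ is adapted to the ray $\phi-\pi$ instead, the same holds with left mutations, the heights being still those of $\phi$.
\end{theorem}
\end{shaded}
\begin{proof}
Let $(E,F)$ be such a pair. On the ray $\phi$, the solution $y_F$ is exponentially smaller than $y_E$. By \eqref{eq:mut}, $y_{\mathbb R_FE}$ has the same type as $y_E$. On the ray $\phi-\pi$ it is $y_E$ that is smaller, and $y_{\mathbb L_EF}$ has the same type as $y_F$. In either case the collection stays adapted, and the sequence of heights loses one inversion. So the process ends with non-decreasing heights. Number the idempotents so that $y_{E_j}$ has type $f_j$. This is a lexicographical order.

Write $y_{E_j}=\sum_ly_lT_{lj}$. By \eqref{eq:coeff}, along our ray $T_{lj}e^{z(u_l-u_j)}$ tends to $0$ for $l\neq j$, and to a nonzero limit for $l=j$. Hence $T$ is invertible and triangular: upper triangular for the ray $\phi$, and lower triangular for the ray $\phi-\pi$. By Lemma \ref{lem:chi},
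\[
T^{\mathsf t}\,G\,T=G',\qquad G'_{ij}=\chi(E_i,E_j).
\]
The matrix $G$ is upper unitriangular by Lemma \ref{lem:gram}, and so is $G'$, because the collection is exceptional. One of $T$ and $T^{\mathsf t}$ is upper triangular, and the identity shows that the other is too. Thus $T$ is diagonal, and $T_{jj}^2=1$.
\end{proof}

\begin{remark}\label{rem:signs}
The signs can be removed by shifts. Any other lexicographical order is reached by exchanging neighbours of equal height. For these $\chi=0$ by Lemma \ref{lem:gram}, so a mutation just exchanges their classes. Hence, for every choice of signs and of lexicographical order, some collection in the orbit of $\mathfrak E$ satisfies $y_{E_i}=y_i$.
\end{remark}

\subsection{From one ray to all chambers}
The validity of the conjecture is known to be independent of the point and of the slope \cite[Remark 4.6.3]{GGI16}. Theorem \ref{thm:sort} gives this without any wall-crossing formula.

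\begin{shaded}
\begin{cor}\label{cor:crit}
Suppose that a full exceptional collection $\mathfrak E$ is adapted to one admissible ray at one semisimple point. Then, at every semisimple point and for every admissible slope, the right basis in lexicographical order is $(y_{E_i})$ for a collection in the orbit of $\mathfrak E$. In particular, Conjecture \ref{conj} holds for $X$.
\end{cor}
\end{shaded}
\begin{proof}
Call a semisimple point $p$ \emph{good} if some collection in the orbit is adapted to an admissible ray $\phi$ at $p$. The assertion then holds at $(p,\phi)$, by Theorem \ref{thm:sort} and Remark \ref{rem:signs}. The collection so obtained is adapted to every ray in $[\phi-\pi,\phi]$. If $\phi'$ is admissible and $|\phi'-\phi|\le\pi$, this interval contains $\phi'$ or $\phi'-\pi$, so Theorem \ref{thm:sort} applies to $\phi'$. By iteration, the assertion holds at a good point for all admissible slopes.

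Now let $p_0$ be any semisimple point. Choose $\phi$ admissible at $p_0$, and take $B$, $\varepsilon$ and $a_i$ from Theorem \ref{thm:stokes}. At each $p\in B$ there is an admissible $\phi'$ with $|\phi'-\phi|<\varepsilon$, and by uniqueness $(Z_{\rm top}\,a_i)$ is the right basis at $(p,\phi')$. Therefore $p$ is good if and only if the set $\{a_1,\dots,a_n\}$ is the image under $D$ of a collection in the orbit. This condition does not involve $p$, so the good points form an open and closed subset of the semisimple locus. That locus is connected, being the complement of a proper analytic subset of $QH^\bullet(X)$.
\end{proof}

\section{Proof of the Main Conjecture for Projective Spaces}\label{sec:P}

\subsection{Notations and preliminaries}
At the point $t\sigma$ the quantum ring of $\PP$ is $\CC[\sigma]/(\sigma^k-e^t)$, and $\cU=k\,\sigma\circ(-)$. For $j\in\ZZ$ put $\zeta_j=e^{(t+2\pi\ii j)/k}$, and let $g_j$ be a normalized idempotent with $\sigma\circ g_j=\zeta_jg_j$. Its canonical coordinate is $k\zeta_j$. Given an admissible slope $\phi$, set
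\begin{equation}\label{eq:window}
\tau=\im t+k\phi,\qquad W=\{j\in\ZZ:\ 0\le\tau+2\pi j<2\pi k\}.
\end{equation}
The set $W$ consists of $k$ consecutive integers. Since $\widehat\Gamma^-_\PP=\Gamma(1-\sigma)^k$, formula \eqref{eq:in} gives
\begin{equation}\label{eq:inP}
\init(y_{\cO(j)})\doteq\Gamma(1-\sigma)^k\,e^{(t-\pi\ii k+2\pi\ii j)\sigma}.
\end{equation}

\subsection{Solutions attached to line bundles}
The next proof contains the only analytic estimate of the paper.

\begin{shaded}
\begin{prop}\label{prop:line}
For every $j\in W$, the solution $y_{\cO(j)}$ has type $g_j$ on the ray $\phi$.
\end{prop}
\end{shaded}
\begin{proof}
Define $\rho=-z\zeta_j$ by $\log\rho=\log z+(t+2\pi\ii j)/k-\pi\ii$. Then $\log\rho$ is real on the ray
\[
\theta=\pi-(\im t+2\pi j)/k,
\]
and $j\in W$ implies $|\theta-\phi|\le\pi$. On this ray put
\[
F_m(\rho)=\frac1{2\pi\ii}\int_{-c-\ii\infty}^{-c+\ii\infty}\Gamma(-s)^k\,s^m\rho^{ks}\,ds,\qquad
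v=\sum_{m=0}^{k-1}F_m(\rho)\,\sigma^{k-1-m},\qquad y=z^\mu v.
\]
The function $\Gamma$ decays exponentially in vertical strips, so the integrals converge and do not depend on $c>0$.

\emph{The function $y$ is a solution.} Clearly $z\partial_zF_m=kF_{m+1}$. The identity $s\Gamma(-s)=-\Gamma(1-s)$ and the substitution $s\mapsto s+1$ give $F_k=(-\rho)^kF_0=e^tz^kF_0$. Hence
\[
z\partial_zv=k\big(\sigma\cup v+e^tz^kF_0\big)=z\cdot z^{-\mu}\,\cU\,z^\mu v,
\]
which is the first equation of \eqref{eq:sys} for $y$.

\emph{Behaviour at $0$.} Move the contour to $\re s=\frac12$. The only pole crossed is $s=0$, and $\Gamma(-s)^k=(-s)^{-k}\Gamma(1-s)^k$. Therefore
\[
v=(-1)^{k+1}\Gamma(1-\sigma)^k\rho^{k\sigma}+O(\rho^{k/2})\qquad(\rho\to0).
\]
Comparison with \eqref{eq:inP} shows that $y\doteq y_{\cO(j)}$.

\emph{Behaviour at $\infty$.} On the line $\re s=-c$ we have
\[
|\Gamma(-s)|=\frac{|\Gamma(2-s)|}{|s|\,|1-s|}\le\frac{\Gamma(c+2)}{|s|^2}.
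\]
For $c\ge1$ and $m<k$ it follows that $|F_m(\rho)|\le\Gamma(c+2)^k\rho^{-kc}$. Take $c=\rho$. By Stirling's formula, $\|y\|=O(\rho^Ne^{-k\rho})$ for some $N$.

Since $|\theta-\phi|\le\pi$, formula \eqref{eq:coeff} holds on the ray $\theta$ for the right basis or for the left basis of $\phi$. Expand $y$ in that basis. For $l\not\equiv j\pmod k$, the modulus
\[
|e^{kz\zeta_l}|=e^{-k\rho\cos(2\pi(l-j)/k)}
\]
is not $O(\rho^Ne^{-k\rho})$, so the corresponding coefficient vanishes. Thus $y$ is a nonzero multiple of the basis element attached to $g_j$. In both bases this element has type $g_j$ on the ray $\phi$.
\end{proof}

The Beilinson collection $(\cO(j))_{j\in W}$ is full and exceptional \cite{Bei78}, and we have just shown that it is adapted to the ray $\phi$. By Corollary \ref{cor:crit}, Conjecture \ref{conj} holds for $\PP$.

\subsection{Exceptional collections along the small quantum locus}\label{sec:Pexplicit}
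For $\PP$ the sorting can be carried out explicitly, by means of a classical lemma.

\begin{lemma}\label{lem:euler}
For $1\le a\le k-1$,
\[
\mathbb R_{\cO(a)}\ext^{a-1}\cT=\ext^a\cT[-1],\qquad
\chi\big(\ext^{a-1}\cT,\cO(a)\big)=\chi\big(\cO(a),\ext^a\cT\big)=\binom ka.
\]
\end{lemma}
\begin{proof}
The exterior powers of the Euler sequence are
\[
0\to\ext^{a-1}\cT\to\cO(a)^{\oplus\binom ka}\to\ext^a\cT\to0,
\]
and $\ext^{k-1}\cT=\cO(k)$. By induction from either end, $\ext^{a-1}\cT$ lies in the subcategory generated by $\cO,\dots,\cO(a-1)$, and $\ext^a\cT$ lies in the one generated by $\cO(a+1),\dots,\cO(k)$. Hence
\[
\Hom^\bullet\big(\cO(a),\ext^{a-1}\cT\big)=0=\Hom^\bullet\big(\ext^a\cT,\cO(a)\big).
\]
The exact sequence now gives both Euler characteristics. It also shows that its first arrow becomes an isomorphism under $\Hom^\bullet(-,\cO(a))$. So this arrow is the canonical map that defines the right mutation.
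\end{proof}

Put $j_*=\frac k2-\frac\tau{2\pi}$, so that $W=\ZZ\cap[j_*-\frac k2,\,j_*+\frac k2)$. The height of $g_j$ is
\begin{equation}\label{eq:height}
k\,e^{\re t/k}\cos\frac{\tau+2\pi j}k=-k\,e^{\re t/k}\cos\frac{2\pi(j-j_*)}k.
\end{equation}
On $W$ it is a strictly increasing function of $|j-j_*|$. These distances are distinct, because $\phi$ is admissible. List the elements of $W$ as $l_1,\dots,l_k$ by increasing distance from $j_*$. Then each set $\{l_1,\dots,l_a\}$ is an interval of integers, and $l_2,l_3,\dots$ lie alternately on the two sides of $l_1$.

\begin{shaded}
\begin{theorem}\label{thm:P}
For suitable signs of the normalized idempotents, the right basis at $(t\sigma,\phi)$, in lexicographical order, is given by the full exceptional collection
\[
E_a=\begin{cases}\cO(l_a)&\text{if }l_a\ge l_1,\\[2pt] \ext^{a-1}\cT(l_a)&\text{if }l_a<l_1,\end{cases}\qquad a=1,\dots,k.
\]
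With these signs, $S_\PP$ depends only on $\tau$ modulo $2\pi$, and $(S_\PP)_{a,a+1}=-\binom ka$.
\end{theorem}
\end{shaded}
\begin{proof}
Apply Theorem \ref{thm:sort} to $(\cO(j))_{j\in W}$, filling the positions $a=k,k-1,\dots,2$ in turn. Before step $a$, the first $a$ objects are the $\cO(j)$ with $j\in\{l_1,\dots,l_a\}$, in increasing order of $j$. Among them $\cO(l_a)$ has the greatest height. If $l_a>l_1$, it is already in position $a$. If $l_a<l_1$, it is in position $1$, and we mutate it through $\cO(l_a+1),\dots,\cO(l_a+a-1)$. By Lemma \ref{lem:euler} the result is a shift of $\ext^{a-1}\cT(l_a)$.

The collection depends only on $\tau$. Replacing $\tau$ by $\tau+2\pi$ tensors it with $\cO(-1)$, and this does not change its Gram matrix $G=S_\PP^{-1}$. Since the $l_a$ alternate, the pair $(E_a,E_{a+1})$ is a twist of $(\ext^{a-1}\cT,\cO(a))$ or of $(\cO(a),\ext^a\cT)$. Hence $(S_\PP)_{a,a+1}=-G_{a,a+1}=-\binom ka$.
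\end{proof}

If $t=0$ and $0<\phi<\pi/k$, then $\frac{k-1}2<j_*<\frac k2$. The sequence $(l_a)$ is then $(\frac k2,\frac k2-1,\frac k2+1,\dots,k-1,0)$ for even $k$, and $(\frac{k-1}2,\frac{k+1}2,\frac{k-3}2,\dots,k-1,0)$ for odd $k$. This proves Theorem \ref{intro:P}.

\section{Proof of the Main Conjecture for Grassmannians}\label{sec:G}

\subsection{Classical and quantum cohomology as exterior powers}
Let $x_1,\dots,x_r$ be the Chern roots of $\cS^\vee$, and put $\cO(1)=\det\cS^\vee$. Then $\sigma_1=\sum_ax_a$, $c_1(\GG)=k\sigma_1$ and $\mathscr L=\cO(r-1)$. Let $\Delta=\prod_{a<b}(x_a-x_b)$, let $s_\lambda=\det(x_b^{\lambda_a+r-a})/\Delta$ be the Schur polynomials, and put $h_m=s_{(m)}$. We use three classical facts.
\begin{enumerate}
\item[(G1)] The Schubert classes $\sigma_\lambda=s_\lambda(x)$, with $k-r\ge\lambda_1\ge\dots\ge\lambda_r\ge0$, form a basis of $H^\bullet(\GG,\CC)$. Complementary partitions give the dual basis. If $\lambda_1>k-r$, the class $s_\lambda(x)$ is zero.
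\item[(G2)] \cite{ST97,Ber97} The quantum ring at $t\sigma_1$ is
\[
\CC[x_1,\dots,x_r]^{\mathfrak S_r}\big/\big(h_{k-r+1},\dots,h_{k-1},\ h_k-(-1)^{r-1}e^t\big),
\]
and $\sigma_\lambda$ is still represented by $s_\lambda$.
\item[(G3)] \cite{Kap88} The bundles $\mathbb S^\lambda\cS^\vee$, where $\mathbb S^\lambda$ is the Schur functor and $\lambda$ is as in (G1), form a full exceptional collection in any order that refines inclusion of partitions.
\end{enumerate}
By (G1), we can identify $\ext^rH^\bullet(\PP,\CC)$ with $H^\bullet(\GG,\CC)$ through the rule
\begin{equation}\label{eq:ident}
\varphi_1(\sigma)\wedge\dots\wedge\varphi_r(\sigma)=\det\big(\varphi_a(x_b)\big)/\Delta,
\end{equation}
where the $\varphi_a$ are power series. Thus $\sigma_\lambda=\sigma^{\lambda_1+r-1}\wedge\dots\wedge\sigma^{\lambda_r}$, and the duality in (G1) reads
\begin{equation}\label{eq:eta}
\eta(v_1\wedge\dots\wedge v_r,\ w_1\wedge\dots\wedge w_r)=(-1)^{\binom r2}\det\big(\eta(v_a,w_b)\big).
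\end{equation}
An endomorphism $A$ of $H^\bullet(\PP,\CC)$ extends to $\ext^rH^\bullet(\PP,\CC)$ by the Leibniz rule; we call the extension $A^{(r)}$. Counting degrees gives $\mu_\GG=\mu_\PP^{(r)}$. Expanding the determinant in \eqref{eq:ident} gives $\sigma_1\cup(-)=(\sigma\cup(-))^{(r)}$, so $R_\GG=R_\PP^{(r)}$.

From now on, the data of $\GG$ are taken at $p=t\sigma_1$, and those of $\PP$ at $\hat p=\hat t\sigma$, where $\hat t=t+(r-1)\pi\ii$. In particular $\zeta_j^k=(-1)^{r-1}e^t$, and in \eqref{eq:window} we now have $\tau=\im t+(r-1)\pi+k\phi$.

\begin{lemma}[cf.\ \cite{BCK05,GM11}]\label{lem:satake}
The point $p$ is semisimple, and $\cU_\GG=\cU_\PP^{(r)}$. The normalized idempotents are the vectors $\pm\ii^{-\binom r2}g_{j_1}\wedge\dots\wedge g_{j_r}$, with $j_1,\dots,j_r$ distinct modulo $k$.
\end{lemma}
\begin{proof}
Evaluate symmetric polynomials at $(\zeta_{j_1},\dots,\zeta_{j_r})$. The rows of the determinant $h_m\Delta$ have exponents $m+r-1,r-2,\dots,0$. For $k-r<m\le k$, we may lower the first exponent by $k$, at the cost of a factor $(-1)^{r-1}e^t$. If $m<k$, two rows become equal, and if $m=k$, we obtain $\Delta$. By (G2), evaluation therefore defines a character $\epsilon$ of the quantum ring.

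Let $g=g_{j_1}\wedge\dots\wedge g_{j_r}$. We have $\eta(g_j,\sigma^m)=\zeta_j^m\,\eta(g_j,1)$ for $0\le m<k$. So \eqref{eq:eta} gives $\eta(g,\sigma_\lambda)=c\,\epsilon(\sigma_\lambda)$, with $c$ independent of $\lambda$. For all classes $v$ and $w$ it follows that
\[
\eta(v\circ g,w)=\eta(g,v\circ w)=\epsilon(v)\,\eta(g,w),\qquad\text{that is,}\qquad v\circ g=\epsilon(v)\,g.
\]
Thus the ring acts diagonally in the basis formed by the vectors $g$. The action is faithful, so by dimension the ring is the whole diagonal algebra, and the vectors $g$ are multiples of its idempotents. Their norms are given by \eqref{eq:eta}. Finally, $\cU_\GG\,g=k(\zeta_{j_1}+\dots+\zeta_{j_r})\,g=\cU_\PP^{(r)}g$.
\end{proof}

We record the immediate consequences.
\begin{itemize}
\item The exterior product of $r$ solutions for $\PP$ is a solution for $\GG$.
\item Its initial term is the exterior product of their initial terms.
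\item If the factors have types $g_{j_1},\dots,g_{j_r}$ on a ray, with the $j_a$ distinct modulo $k$, then the product has type $\ii^{-\binom r2}g_{j_1}\wedge\dots\wedge g_{j_r}$ on that ray.
\item A slope admissible at $p$ is admissible at $\hat p$. Indeed, as $0<r<k$, every difference $k\zeta_j-k\zeta_l$ is a difference of canonical coordinates of $\GG$.
\end{itemize}

\subsection{Solutions attached to the twisted Kapranov collection}

\begin{lemma}[cf.\ {\cite[Section 6]{GGI16}}]\label{lem:kap}
Let $m\in\ZZ$. Put $K_\lambda=\mathbb S^\lambda\cS^\vee\otimes\mathscr L\otimes\cO(m)$ and $j_a=\lambda_a+r-a+m$. Then
\[
y_{K_\lambda}\doteq y_{\cO(j_1)}\wedge\dots\wedge y_{\cO(j_r)}.
\]
\end{lemma}
\begin{proof}
We have $[T\GG]=k[\cS^\vee]-[\cS^\vee\otimes\cS]$. The reflection formula for $\Gamma$ and the Weyl character formula give, respectively,
\[
\widehat\Gamma^-_\GG=\prod_b\Gamma(1-x_b)^k\prod_{a<b}\frac{\sin\pi(x_a-x_b)}{\pi(x_a-x_b)},\qquad
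\Ch(K_\lambda)=\frac{e^{\pi\ii(r-1)\sigma_1}\det(e^{2\pi\ii j_ax_b})}{\prod_{a<b}2\ii\sin\pi(x_a-x_b)}.
\]
The sines cancel in the product. By \eqref{eq:in},
\[
\init(y_{K_\lambda})\doteq e^{(t-\pi\ii k)\sigma_1}\,\widehat\Gamma^-_\GG\,\Ch(K_\lambda)
\doteq\det\Big(\Gamma(1-x_b)^k\,e^{(\hat t-\pi\ii k+2\pi\ii j_a)x_b}\Big)\Big/\Delta.
\]
By \eqref{eq:inP} and \eqref{eq:ident}, this is the initial term of the exterior product, up to a nonzero constant.
\end{proof}

\begin{shaded}
\begin{theorem}\label{thm:G}
Let $\phi$ be admissible at $p$, and let $m=\min W$. Then the collection $(K_\lambda)_\lambda$ is adapted to the ray $\phi$. Consequently Conjecture \ref{conj} holds for $\GG$, with collections in the orbit of $(\mathbb S^\lambda\cS^\vee\otimes\mathscr L)_\lambda$.
\end{theorem}
\end{shaded}
\begin{proof}
As $\lambda$ varies, $\{j_1,\dots,j_r\}$ runs once through the $r$-element subsets of $W$. By Proposition \ref{prop:line} and Lemmas \ref{lem:satake} and \ref{lem:kap}, the types of the $y_{K_\lambda}$ on the ray $\phi$ run once through the normalized idempotents. Now choose $(t,\phi)$ with $0<\tau<2\pi$, so that $m=0$, and apply (G3) and Corollary \ref{cor:crit}.
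\end{proof}

\subsection{Monodromy data and quasi-periodicity along the small quantum locus}\label{sec:period}
Let $f_1,\dots,f_k$ be the normalized idempotents of $\PP$ at $\hat p$, in lexicographical order and with the signs of Theorem \ref{thm:P}. We label those of $\GG$ by the subsets $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,k\}$, setting
\[
f_I=\ii^{-\binom r2}f_{i_1}\wedge\dots\wedge f_{i_r}.
\]
Write $I\le J$ if $i_a\le j_a$ for all $a$. We call a total order on the subsets \emph{monotone} if it refines $\le$. The dictionary order, in which the matrix of minors $\ext^rA$ is usually written, is monotone. So is every lexicographical order, because the height of $f_I$ is the sum of the heights of its factors.

\begin{shaded}
\begin{theorem}\label{thm:wedge}
With this labelling, the formulae \eqref{eq:SC} hold.
\end{theorem}
\end{shaded}
\begin{proof}
By the uniqueness in Theorem \ref{thm:stokes}, the right basis of $\GG$ is $y_I=\ii^{-\binom r2}y_{i_1}\wedge\dots\wedge y_{i_r}$, and likewise for the left basis. This gives $S_\GG=\ext^rS_\PP$. Taking initial terms, we find
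\[
e^{t\sigma_1}\cup C_\GG=\ii^{-\binom r2}\ext^r\big(e^{\hat t\sigma}\cup C_\PP\big)=\ii^{-\binom r2}e^{\hat t\sigma_1}\cup\ext^rC_\PP.\qedhere
\]
\end{proof}

\begin{shaded}
\begin{theorem}\label{thm:period}
With the same labelling:
\begin{enumerate}
\item the matrix $S_\GG(t\sigma_1,\phi)$, and the lexicographical orders of the subsets, depend only on $\im t+k\phi$ modulo $2\pi$;
\item in any monotone order, the entries $(S_\GG)_{j,j+1}$ belong to $\{0,-\binom k1,\dots,-\binom k{k-1}\}$ and depend only on that order.
\end{enumerate}
\end{theorem}
\end{shaded}
\begin{proof}
Point (1) follows from Theorems \ref{thm:P} and \ref{thm:wedge} and from \eqref{eq:height}.

Since $S_\PP$ is upper unitriangular, its minor $(S_\GG)_{IJ}$ vanishes unless $I\le J$. Suppose that $J$ is the successor of $I$ in a monotone order, and that $I\le J$. No subset lies strictly between them for $\le$, so $J$ is obtained from $I$ by replacing one element $a$ by $a+1$. The submatrix with rows $I$ and columns $J$ is then upper triangular. Its diagonal entries equal $1$, except for one entry $(S_\PP)_{a,a+1}=-\binom ka$.
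\end{proof}

A different choice of signs of the $f_I$ conjugates $S_\GG$ by a diagonal matrix of signs. This completes the proof of Theorem \ref{intro:G}.

\begin{remark}\label{rem:order}
When the entries $(S_\GG)_{j,j+1}$ at $\phi$ and at $\phi+\pi/k$ are compared, the order of the subsets has to be kept fixed, as in \eqref{eq:SC} and in the tables of \cite{CDG18}. The comparison can fail if each matrix is first rearranged by height. For $\GG(2,6)$, the order by height begins with $12,13,23,14,15$ when $\tau$ is slightly greater than $0$, and with $12,13,23,14,24$ when $\tau$ is slightly greater than $\pi$. The entry in position $(4,5)$ is $-15$ in the first case and $-6$ in the second.
\end{remark}

\begin{shaded}
\begin{cor}\label{cor:kap}
If $k\le3$, every twist of the Kapranov collection by a line bundle gives the right basis, up to signs, for some point of the small quantum locus and some slope. If $k\ge4$, no twist does.
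\end{cor}
\end{shaded}
\begin{proof}
Let $(E_a)$ be the collection of Theorem \ref{thm:P}. Up to scalars, the right basis of $\GG$ is the exterior power of the basis $(y_{E_a})$. By Lemma \ref{lem:kap}, $(y_{K_\lambda})$ is, up to scalars, the exterior power of $(y_{\cO(j)})_{m\le j<m+k}$. The exterior power of a basis determines its coordinate $r$-planes. Since $0<r<k$, their one-dimensional intersections are exactly the coordinate lines. Moreover, all these solutions satisfy $\langle y,y\rangle=1$, so two proportional ones agree up to sign.

Hence $(K_\lambda)$ gives the right basis if and only if the classes $[E_a]$ are, up to sign and order, those of $\cO(m),\dots,\cO(m+k-1)$. For $k\ge4$ this is impossible, since either $E_2$ has rank $k-1$ or $E_3$ has rank $\binom{k-1}2$. For $k\le3$ and $0<\tau<\pi$ the collection $(E_a)$ is $(\cO(1),\dots,\cO(k))$, and the translations of $\tau$ by $2\pi\ZZ$ give all its twists.
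\end{proof}

\end{document}
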